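\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Zz}{\mathcal{Z}}

\title[A short proof of the scaling limits for Moran processes]{A short proof of the replicator and Fleming--Viot scaling limits for Moran processes on metric strategy spaces}
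\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almi, Durastanti, Morandotti, Orlando, and Solombrino have shown that the laws of a discrete-time Moran process, with a compact metric space of strategies and a continuous payoff, converge along subsequences to solutions of a replicator or a Fleming--Viot equation. We give a short, self-contained proof of their result in all its scaling regimes. The linear interpolation of the laws solves an exact equation, in which selection is a first difference quotient and genetic drift is a centered second difference quotient. Compactness then follows from the Arzel\`a--Ascoli theorem, and the limit equation from the convergence of difference quotients to derivatives. The convergence obtained is uniform in time.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In a population whose members inherit or imitate one another's strategies, two effects compete. Selection favors the strategies that perform better than the average, and is the subject of evolutionary game theory~\cite{HoSi}. Genetic drift is the noise due to the finite size of the population, and is central to population genetics~\cite{Kimura}. Which of them is visible in a large population depends on the strength of selection and on the time scale. We first recall the model in which we study this question, and the known answer.

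\medskip

\paragraph{\bf The Moran process and its limits.}
In the Moran process~\cite{Moran}, each of $N$ agents holds a strategy in a set~$\Vv$, here a compact metric space. Every $\tau$ units of time, a uniformly chosen agent adopts the strategy of an agent chosen proportionally to the fitness $F_\lambda=1-w+w\pi_\lambda$. Here $\lambda\in\Pp(\Vv)$ is the current distribution of strategies, $\pi$ is the payoff, and $w\in[0,1]$ is the selection parameter. Almi, Durastanti, Morandotti, Orlando, and Solombrino~\cite{ADMOS} proved that, if $\pi$ is continuous and
\begin{equation*}
w\to0\,,\qquad \frac{w}{\tau N}\to\gamma\,,\qquad \frac{1}{\tau N^2}\to\nu\,,
\end{equation*}
then the law of $\lambda$ converges, along a subsequence, to a curve $\Lambda\colon[0,T]\to\Pp(\Pp(\Vv))$ solving
\begin{equation}
\label{intro:limit}
\partial_t\Lambda+\gamma\,\mathrm{div}_\lambda(b\Lambda)-\nu\,\mathrm{div}_\lambda\mathrm{div}_\lambda(\mathcal{B}\Lambda)=0\,.
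\end{equation}
In this equation $b$ is the replicator field and $\mathcal B$ is the Fleming--Viot covariance; see Section~\ref{sub:results} for the weak formulation. For fixed $w>0$ they obtain a first-order equation with a modified field.

\medskip

\paragraph{\bf Our goal: a proof without remainders.}
The proof in~\cite{ADMOS} interpolates the random paths linearly and shows that their laws solve~\eqref{intro:limit} approximately, with five remainders to be estimated. The resulting bound on time increments has an additive error that depends on the test function. The limit is therefore built on a countable set of times, extended, and then identified at the remaining times. We want to reach all the conclusions of~\cite[Theorems~3.9, 3.11, and~3.12]{ADMOS}, under the same assumptions, without these steps.

\medskip

\paragraph{\bf Contribution of this note.}
Two choices make this possible.

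First, we split the transition rate before expanding anything. A step moves $\lambda$ to $\lambda+\frac1N(\delta_x-\delta_y)$. The rate of this move with respect to $\lambda\otimes\lambda$ has the form $Na(\lambda,x)+N^2\nu$, with coefficients that converge in every regime. The second summand is symmetric in $x$ and~$y$. Hence the generator of the chain is \emph{exactly} an average of first and of centered second difference quotients. Weak and strong selection need no separate estimates.

Second, we interpolate the laws instead of the paths. The interpolated curve solves an exact equation, and is Lipschitz in time, uniformly in the parameters, for the distance $\di_\Zz$ of~\cite{ADMOS}. The ordinary Arzel\`a--Ascoli theorem then applies.

If $\nu=0$, the theorems assert two more things: the equation holds for $C^1$ tests, and the limit is Lipschitz for the Wasserstein distance. These require an approximation of test functions that controls first derivatives, which the uniform density invoked in~\cite[Section~6.2]{ADMOS} does not provide by itself. We read both assertions off the formula for the derivative of a Bernstein polynomial.

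Let us place the argument in the literature. For finitely many strategies, the limit equations and their scalings were studied by Chalub and Souza~\cite{ChSo,ChSo2}, who in~\cite{ChSo2} pass to the limit in a discrete weak formulation, and by Morandotti and Orlando~\cite{MoOr}, whose method is the one extended in~\cite{ADMOS}. Identifying a diffusion limit through the one-step generator is classical; for measure-valued models see Fleming and Viot~\cite{FV}, Ethier and Kurtz~\cite[Chapter~10]{EK}, and Dawson~\cite[Chapter~2]{Dawson}. That theory proves tightness in a path space and passes to the limit in a martingale problem for polynomial or cylindrical tests. It gives information on whole paths, which we do not seek, and it would need a further approximation to reach all $C^2$ tests. We keep only the generator, and use neither path spaces nor martingales. The distance $\di_\Zz$ and the proof of Lemma~\ref{l:dZ} come from~\cite{ADMOS}. Bernstein polynomials on spaces of measures go back to Schnabl~\cite{Schnabl}; they are used to approximate derivatives in~\cite{CaDe,Martini}, and also to preserve Lipschitz constants by Cosso and Martini~\cite{CoMa}. Thus the tools are known, and our contribution is the short route through them, summarized below.

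\begin{center}
\medskip
\small
\begin{tabular}{|l|p{5.3cm}|p{5.3cm}|}
\hline
\textbf{Step} & \textbf{In~\cite{ADMOS}} & \textbf{Here}\\
\hline\hline
Discrete equation & Approximate; separate estimates for weak and strong selection & Exact; one formula for all regimes\\
\hline
Compactness & Diagonal argument, extension, identification & Arzel\`a--Ascoli theorem\\
\hline
Convergence & At each time & Uniform in time\\
\hline
\end{tabular}
\medskip
\end{center}

\paragraph{\bf Outline of the paper.}
Section~\ref{s:pre} fixes the distances and the test functions. Section~\ref{s:process} defines the process and states Theorems~\ref{t:1}, \ref{t:2}, and~\ref{t:3}. The exact equation is derived in Section~\ref{s:exact}, and the theorems are deduced from it in Section~\ref{s:proofs}. No result of~\cite{ADMOS} is assumed.

\section{Preliminaries}
\label{s:pre}

Let $(\Vv,\di)$ be a compact metric space and let $K:=\Pp(\Vv)$ be the set of its Borel probability measures. We write $\langle\mu,g\rangle:=\int g\,\di\mu$, and regard $K$ as a convex subset of the dual of $\Lip(\Vv)$, with the norm
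\[
\|\mu\|_{\BL}:=\sup\{\langle\mu,g\rangle:\ \|g\|_\infty+\Lip(g)\le1\}\,.
\]
On $\Pp(K)$ we use the distance
\[
W_1(\Lambda_1,\Lambda_2):=\sup\{\langle\Lambda_1-\Lambda_2,\psi\rangle:\ \psi\colon K\to\R,\ \Lip(\psi)\le1\}\,.
\]
Both metrize weak convergence, and $K$ and $\Pp(K)$ are compact~\cite[Chapter~11]{Dudley}. We need two more standard facts.
\begin{itemize}
\item[(F1)] If $S$ is a compact metric space and $H\in C(S\times\Vv^n)$, then $(s,\lambda)\mapsto\int H(s,\cdot)\,\di\lambda^{\otimes n}$ is continuous on $S\times K$. Indeed, $H$ is uniformly continuous and $\lambda\mapsto\lambda^{\otimes n}$ is weakly continuous.
\item[(F2)] If $Z_1,Z_2,\dots$ are independent with law $\lambda\in K$, then $\frac1n\sum_{i=1}^n\delta_{Z_i}\to\lambda$ almost surely. This is the strong law of large numbers, applied to a countable dense subset of $C(\Vv)$.
\end{itemize}

Differentials are understood as in~\cite{AFMS,ADMOS}. Let $E$ be the closed linear span of $K-K$ in the dual of $\Lip(\Vv)$. The differential at $\lambda$ of a map $\psi$ from $K$ to a normed space is a bounded linear map $D\psi(\lambda)$ on~$E$ such that
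\[
\psi(\mu)=\psi(\lambda)+D\psi(\lambda)[\mu-\lambda]+o(\|\mu-\lambda\|_{\BL})\qquad\text{as $\mu\to\lambda$ in $K$,}
\]
and $D^2\psi:=D(D\psi)$. For $j=1,2$, we write $\psi\in C^j([0,T]\times K)$ if $\psi$, $\partial_t\psi$, and the differentials in $\lambda$ up to order $j$ exist and are jointly continuous. The time-independent functions in this class form $C^j(K)$. Following~\cite{ADMOS}, we set
\begin{gather*}
\Zz:=\{\psi\in C^2(K):\ \Lip(\psi)+\Lip(D\psi)\le1\}\,,\qquad
\di_\Zz(\Lambda_1,\Lambda_2):=\sup_{\psi\in\Zz}\,\langle\Lambda_1-\Lambda_2,\psi\rangle\,.
\end{gather*}

\begin{lemma}
\label{l:dZ}
The function $\di_\Zz$ is a distance on $\Pp(K)$. The identity map between $(\Pp(K),W_1)$ and $(\Pp(K),\di_\Zz)$ is uniformly continuous in both directions. In particular, $(\Pp(K),\di_\Zz)$ is compact.
\end{lemma}

\begin{proof}
Clearly $\di_\Zz$ is a pseudometric and $\di_\Zz\le W_1$. Every polynomial in finitely many of the variables $\langle\lambda,g\rangle$, $g\in\Lip(\Vv)$, is a multiple of an element of~$\Zz$. These polynomials are dense in $C(K)$ by the Stone--Weierstrass theorem, so $\di_\Zz$ separates points. Finally, a continuous bijection from a compact metric space onto a metric space is uniformly continuous, and so is its inverse.
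\end{proof}

The process moves only in the directions
\[
e_{xy}:=\delta_x-\delta_y\in E\,,\qquad \|e_{xy}\|_{\BL}\le\min\{2,\di(x,y)\}\,,
\]
so these are the only directions in which we need to differentiate.

\begin{definition}[Admissible test functions]
\label{d:admissible}
A function $\psi\colon[0,T]\times K\to\R$ is \emph{admissible} if $\psi$ and $\partial_t\psi$ are continuous and there are $\psi',\psi''\in C([0,T]\times K\times\Vv^2)$ such that, along every segment $r\mapsto\lambda+re_{xy}$ contained in~$K$,
\[
\frac{\di}{\di r}\psi(t,\lambda+re_{xy})=\psi'(t,\lambda+re_{xy},x,y)\,,\qquad
\frac{\di^2}{\di r^2}\psi(t,\lambda+re_{xy})=\psi''(t,\lambda+re_{xy},x,y)\,.
\]
\end{definition}

Every $\psi\in C^2([0,T]\times K)$ is admissible, with
\begin{equation}
\label{e:C2}
\psi'=D\psi(t,\lambda)[e_{xy}]\,,\qquad \psi''=D^2\psi(t,\lambda)[e_{xy},e_{xy}]\,.
\end{equation}
So is every polynomial $\psi(t,\lambda)=\langle\lambda^{\otimes n},f(t,\cdot)\rangle$, $n\ge2$, where $f,\partial_tf\in C([0,T]\times\Vv^n)$ and $f(t,\cdot)$ is symmetric. Indeed, the product rule gives
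\begin{equation}
\label{e:poly}
\psi'=n\big\langle e_{xy}\otimes\lambda^{\otimes(n-1)},f(t,\cdot)\big\rangle\,,\qquad
\psi''=n(n-1)\big\langle e_{xy}^{\otimes2}\otimes\lambda^{\otimes(n-2)},f(t,\cdot)\big\rangle\,,
\end{equation}
and these functions are continuous by~(F1).

\section{The time-discrete process and main results}
\label{s:process}

\subsection{Time-discrete process}
Fix $T>0$. For $k\ge1$, the time step is $\tau_k:=T/k$, the grid times are $t_m:=m\tau_k$ for $m=0,\dots,k$, the number of agents is $N_k$, and the selection parameter is $w_k\in[0,1]$. Let $K_k\subset K$ be the set of measures $\frac1{N_k}\sum_{i=1}^{N_k}\delta_{\sigma_i}$ with $\sigma_i\in\Vv$.

\medskip

\paragraph{\bf Initial condition.}
Fix $\Lambda_0\in\Pp(K)$. The initial strategies are random, and we only ask that the law $\Lambda^k_0$ of their empirical measure satisfy $W_1(\Lambda^k_0,\Lambda_0)\to0$. If $N_k\to\infty$, such data exist by~(F2): draw $\lambda$ with law $\Lambda_0$, and then draw $N_k$ independent strategies with law~$\lambda$.

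\medskip

\paragraph{\bf Fitness and payoff functions.}
Throughout, the payoff $(x,\lambda)\mapsto\pi_\lambda(x)$ is a continuous real function on $\Vv\times K$. We set
\[
\overline\pi_\lambda:=\langle\lambda,\pi_\lambda\rangle\,,\qquad
F^k_\lambda(x):=1+w_k(\pi_\lambda(x)-1)\,,\qquad
\overline F^k_\lambda:=1+w_k(\overline\pi_\lambda-1)\,.
\]
These functions are continuous by~(F1). The process is defined when $F^k>0$. If $w_k\to0$, this holds after discarding finitely many~$k$. It also holds if $w_k=w$ is fixed and
\begin{equation}
\label{e:strong}
\text{$0<w<1$ and $\pi\ge0$}\,,\qquad\text{or}\qquad\text{$w=1$ and $\pi>0$}\,.
\end{equation}

\medskip

\paragraph{\bf Transitions and interpolation.}
Suppose that at time $t_m$ the strategies are $\sigma_1,\dots,\sigma_{N_k}$, with empirical measure $\lambda^k_{t_m}=\lambda$. A pair $(i,j)\in\{1,\dots,N_k\}^2$ is drawn with probability $N_k^{-2}F^k_\lambda(\sigma_i)/\overline F^k_\lambda$, and $\sigma_j$ is replaced by~$\sigma_i$. In other words,
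\begin{equation}
\label{e:step}
\lambda^k_{t_{m+1}}=\lambda+\frac{e_{xy}}{N_k}\,,\qquad\text{where $(x,y)$ has law }\ \frac{F^k_\lambda(x)}{\overline F^k_\lambda}\,\di\lambda(x)\,\di\lambda(y)\,.
\end{equation}
We extend $t\mapsto\lambda^k_t$ affinely to each $[t_m,t_{m+1}]$, and denote by $\Lambda^k_t\in\Pp(K)$ the law of~$\lambda^k_t$.

\subsection{Notions of solutions and main results}
\label{sub:results}
Let $b\colon K\to E$. We abbreviate $\psi(t):=\psi(t,\cdot)$, and consider $W_1$-continuous curves $\Lambda\colon[0,T]\to\Pp(K)$ starting from~$\Lambda_0$.

\begin{definition}[Replicator equation]
\label{d:weak}
The curve $\Lambda$ is a \emph{weak solution to the replicator equation}, with parameter $\gamma>0$, if for every $\psi\in C^1([0,T]\times K)$
\begin{equation}
\label{e:weak}
\langle\Lambda_T,\psi(T)\rangle-\langle\Lambda_0,\psi(0)\rangle
=\int_0^T\!\!\int_K\Big(\partial_t\psi(t,\lambda)+\gamma D\psi(t,\lambda)[b(\lambda)]\Big)\,\di\Lambda_t(\lambda)\,\di t\,.
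\end{equation}
\end{definition}

\begin{definition}[Equations with genetic drift]
\label{d:very-weak}
Let $\gamma\ge0$ and $\nu>0$. The curve $\Lambda$ is a \emph{very weak solution} to the replicator equation with genetic drift (if $\gamma>0$), or to the pure genetic drift equation (if $\gamma=0$), if for every $\psi\in C^2([0,T]\times K)$
\begin{equation}
\label{e:very-weak}
\begin{split}
\langle\Lambda_T,\psi(T)\rangle-\langle\Lambda_0,\psi(0)\rangle
&=\int_0^T\!\!\int_K\Big(\partial_t\psi(t,\lambda)+\gamma D\psi(t,\lambda)[b(\lambda)]\\
&\qquad+\frac\nu2\int_{\Vv^2}D^2\psi(t,\lambda)[e_{xy},e_{xy}]\,\di\lambda(x)\,\di\lambda(y)\Big)\,\di\Lambda_t(\lambda)\,\di t\,.
\end{split}
\end{equation}
\end{definition}

The following statements are~\cite[Theorems~3.9, 3.11, and~3.12]{ADMOS}, with convergence at each time improved to
\begin{equation}
\label{e:conv}
\lim_{k\to\infty}\ \sup_{t\in[0,T]}W_1(\Lambda^k_t,\Lambda_t)=0\,.
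\end{equation}

\begin{theorem}
\label{t:1}
Let $b(\lambda):=(\pi_\lambda-\overline\pi_\lambda)\lambda$, and suppose that
\[
N_k\to\infty\,,\qquad w_k\to0\,,\qquad\frac{w_k}{\tau_kN_k}\to\gamma\in[0,\infty)\,,\qquad\frac1{\tau_kN_k^2}\to\nu\in(0,\infty)\,.
\]
Then~\eqref{e:conv} holds along a subsequence, for a very weak solution $\Lambda$ in the sense of Definition~\ref{d:very-weak}. The curve $\Lambda$ is Lipschitz for $\di_\Zz$ and continuous for~$W_1$.
\end{theorem}

\begin{theorem}
\label{t:2}
Let $b(\lambda):=(\pi_\lambda-\overline\pi_\lambda)\lambda$, and suppose that
\[
N_k\to\infty\,,\qquad w_k\to0\,,\qquad\frac{w_k}{\tau_kN_k}\to\gamma\in(0,\infty)\,,\qquad\frac1{\tau_kN_k^2}\to0\,.
\]
Then~\eqref{e:conv} holds along a subsequence, for a weak solution $\Lambda$ in the sense of Definition~\ref{d:weak}. The curve $\Lambda$ is Lipschitz for~$W_1$.
\end{theorem}

\begin{theorem}
\label{t:3}
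Let $w_k=w$ satisfy~\eqref{e:strong}, and suppose that $N_k\to\infty$ and $\frac1{\tau_kN_k}\to\gamma\in(0,\infty)$. Then the conclusions of Theorem~\ref{t:2} hold with
\[
b(\lambda):=\frac{w(\pi_\lambda-\overline\pi_\lambda)\lambda}{1+w(\overline\pi_\lambda-1)}\,.
\]
\end{theorem}

\section{Exact equation}
\label{s:exact}

We split the transition rate as
\begin{equation}
\label{e:split}
\frac{F^k_\lambda(x)}{\tau_k\overline F^k_\lambda}=N_k\,a_k(\lambda,x)+N_k^2\,\nu_k\,,\qquad
a_k(\lambda,x):=\frac{w_k}{\tau_kN_k}\,\frac{\pi_\lambda(x)-\overline\pi_\lambda}{\overline F^k_\lambda}\,,\qquad
\nu_k:=\frac1{\tau_kN_k^2}\,.
\end{equation}
If $\lambda\in K_k$ and $x,y$ are atoms of~$\lambda$, then both points $\lambda^\pm:=\lambda\pm e_{xy}/N_k$ lie in~$K$. For an admissible~$\psi$ we can therefore form two difference quotients, which by one-variable calculus are averages of $\psi'$ and of~$\psi''$:
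\begin{equation}
\label{e:quotients}
\begin{aligned}
\Delta_k\psi&:=N_k\big(\psi(t,\lambda^+)-\psi(t,\lambda)\big)=\int_0^1\psi'\big(t,\lambda+\tfrac r{N_k}e_{xy},x,y\big)\,\di r\,,\\
\Delta^2_k\psi&:=N_k^2\big(\psi(t,\lambda^+)-2\psi(t,\lambda)+\psi(t,\lambda^-)\big)=\int_{-1}^1(1-|r|)\,\psi''\big(t,\lambda+\tfrac r{N_k}e_{xy},x,y\big)\,\di r\,.
\end{aligned}
\end{equation}
For $\lambda\in K_k$ we set
\begin{equation}
\label{e:Lk}
L_k\psi(t,\lambda):=\int_{\Vv^2}\Big(a_k(\lambda,x)\,\Delta_k\psi+\frac{\nu_k}2\,\Delta_k^2\psi\Big)\,\di\lambda(x)\,\di\lambda(y)\,.
\end{equation}
Finally, we interpolate the laws at the grid times. For $t=t_m+\theta\tau_k$ with $0\le\theta<1$, let
\[
\Gamma^k_t:=(1-\theta)\Lambda^k_{t_m}+\theta\Lambda^k_{t_{m+1}}\,,\qquad\overline\Lambda^k_t:=\Lambda^k_{t_m}\,,
\]
and let both curves equal $\Lambda^k_T$ at $t=T$. Since a step~\eqref{e:step} has length at most $2/N_k$,
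\begin{equation}
\label{e:close}
W_1(\Lambda^k_t,\overline\Lambda^k_t)\le\frac2{N_k}\qquad\text{and}\qquad W_1(\Gamma^k_t,\overline\Lambda^k_t)\le\frac2{N_k}\qquad\text{for all $t\in[0,T]$.}
\end{equation}

\begin{theorem}
\label{t:exact}
For every admissible $\psi$ and every $t\in[0,T]$,
\begin{equation}
\label{e:exact}
\langle\Gamma^k_t,\psi(t)\rangle-\langle\Lambda^k_0,\psi(0)\rangle
=\int_0^t\Big(\langle\Gamma^k_s,\partial_t\psi(s)\rangle+\langle\overline\Lambda^k_s,L_k\psi(s)\rangle\Big)\,\di s\,.
\end{equation}
\end{theorem}

\begin{proof}
Fix $s\in(t_m,t_{m+1})$. By~\eqref{e:step} and~\eqref{e:split},
\begin{align*}
&\frac1{\tau_k}\big\langle\Lambda^k_{t_{m+1}}-\Lambda^k_{t_m},\psi(s)\big\rangle\\
&\qquad=\int_{K_k}\int_{\Vv^2}\big(N_ka_k(\lambda,x)+N_k^2\nu_k\big)\big(\psi(s,\lambda^+)-\psi(s,\lambda)\big)\,\di\lambda(x)\,\di\lambda(y)\,\di\Lambda^k_{t_m}(\lambda)\,.
\end{align*}
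Exchanging $x$ and $y$ turns $\lambda^+$ into $\lambda^-$ and does not change the value of the term containing~$\nu_k$. Averaging the two expressions for this term, we see that the right-hand side equals $\langle\overline\Lambda^k_s,L_k\psi(s)\rangle$. By the product rule, the integrand in~\eqref{e:exact} is thus the derivative of the continuous, piecewise $C^1$ function $s\mapsto\langle\Gamma^k_s,\psi(s)\rangle$.
\end{proof}

\section{Proofs of Theorems~\ref{t:1}, \ref{t:2}, and~\ref{t:3}}
\label{s:proofs}

Under the assumptions of each of the three theorems,
\begin{equation}
\label{e:H}
N_k\to\infty\,,\qquad\nu_k\to\nu\,,\qquad a_k\to a\quad\text{uniformly on $K\times\Vv$}\,,
\end{equation}
where $\nu:=0$ in Theorems~\ref{t:2} and~\ref{t:3}. Indeed, if $w_k\to0$, then $\overline F^k\to1$ uniformly, and $a(\lambda,x)=\gamma(\pi_\lambda(x)-\overline\pi_\lambda)$. In Theorem~\ref{t:3}, $a_k$ is $\frac1{\tau_kN_k}$ times a fixed continuous function, and $\nu_k=\frac1{N_k}\cdot\frac1{\tau_kN_k}\to0$. In all cases $a$ is continuous, and $a(\lambda,\cdot)\lambda=\gamma b(\lambda)$ has total mass zero. Hence
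\begin{equation}
\label{e:drift}
\int_{\Vv^2}a(\lambda,x)\,e_{xy}\,\di\lambda(x)\,\di\lambda(y)=\gamma\,b(\lambda)\,,
\end{equation}
as one checks by pairing with $g\in\Lip(\Vv)$. The left-hand side is the Bochner integral of a continuous $E$-valued function, so it commutes with bounded linear functionals on~$E$.

\subsection{Proof of Theorem~\ref{t:1}}
\label{sub:1}
The two steps below use only~\eqref{e:H}, so they apply to all three theorems.

\smallskip

\paragraph{\bf Step 1: Compactness.}
Let $\psi\in\Zz$. Along a segment $r\mapsto\lambda+re_{xy}$ in~$K$, the functions $\psi$ and $D\psi[e_{xy}]$ are Lipschitz in~$r$ with constants $2\,\Lip(\psi)$ and $4\,\Lip(D\psi)$. By~\eqref{e:quotients}, $|\Delta_k\psi|\le2\,\Lip(\psi)$ and $|\Delta^2_k\psi|\le4\,\Lip(D\psi)$. Therefore
\[
|L_k\psi|\le C:=2\sup_k\,\max\{\|a_k\|_\infty,\nu_k\}<\infty\,,
\]
and~\eqref{e:exact} gives
\[
\di_\Zz(\Gamma^k_s,\Gamma^k_t)\le C|t-s|\qquad\text{for all $k$ and all $s,t\in[0,T]$.}
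\]
The space $(\Pp(K),\di_\Zz)$ is compact. By the Arzel\`a--Ascoli theorem, a subsequence of $\Gamma^k$ converges uniformly to a $\di_\Zz$-Lipschitz curve~$\Lambda$, which starts from~$\Lambda_0$. By Lemma~\ref{l:dZ}, $\Lambda$ is $W_1$-continuous and the convergence is also uniform for~$W_1$. By~\eqref{e:close}, $\Lambda^k$ and $\overline\Lambda^k$ converge uniformly to the same curve. This proves~\eqref{e:conv}.

\smallskip

\paragraph{\bf Step 2: The limit equation.}
Let $\psi$ be admissible. The function
\[
L\psi(t,\lambda):=\int_{\Vv^2}\Big(a(\lambda,x)\,\psi'(t,\lambda,x,y)+\frac\nu2\,\psi''(t,\lambda,x,y)\Big)\,\di\lambda(x)\,\di\lambda(y)
\]
is continuous on $[0,T]\times K$ by~(F1). The quotients~\eqref{e:quotients} are averages of the uniformly continuous functions $\psi'$ and $\psi''$ over points within distance $2/N_k$ of~$\lambda$. Comparing with~\eqref{e:Lk} and using~\eqref{e:H}, we obtain
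\[
\sup_{[0,T]\times K_k}|L_k\psi-L\psi|\to0\,.
\]
For each $s$, the measure $\overline\Lambda^k_s$ is concentrated on~$K_k$, and both $\Gamma^k_s$ and $\overline\Lambda^k_s$ converge weakly to~$\Lambda_s$. Dominated convergence in~\eqref{e:exact} now yields
\begin{equation}
\label{e:limit}
\langle\Lambda_t,\psi(t)\rangle-\langle\Lambda_0,\psi(0)\rangle=\int_0^t\big\langle\Lambda_s,\partial_t\psi(s)+L\psi(s)\big\rangle\,\di s\qquad\text{for all $t\in[0,T]$.}
\end{equation}

For $\psi\in C^2([0,T]\times K)$ and $t=T$, this is~\eqref{e:very-weak}, by~\eqref{e:C2} and~\eqref{e:drift}. Theorem~\ref{t:1} is proved.\qed

\subsection{Proof of Theorems~\ref{t:2} and~\ref{t:3}}
\label{sub:2}
Section~\ref{sub:1} provides a subsequence and a curve $\Lambda$ satisfying~\eqref{e:conv} and~\eqref{e:limit}, now with $\nu=0$. It remains to use~\eqref{e:limit} with less regular tests.

Let $\psi$ and $\partial_t\psi$ be continuous. For $n\ge2$, the Bernstein polynomial of $\psi$ is
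\[
B_n\psi(t,\lambda):=\E\,\psi\Big(t,\frac1n\sum_{i=1}^n\delta_{Z_i}\Big)\,,\qquad\text{$Z_1,Z_2,\dots$ independent with law $\lambda$.}
\]
By~(F2), $B_n\psi\to\psi$ and $\partial_tB_n\psi\to\partial_t\psi$ pointwise, with bounds independent of~$n$. By~\eqref{e:poly}, $B_n\psi$ is admissible and
\begin{equation}
\label{e:bernstein}
(B_n\psi)'(t,\lambda,x,y)=n\,\E\Big[\psi\Big(t,\mu_n+\frac{e_{xy}}n\Big)-\psi(t,\mu_n)\Big]\,,\qquad
\mu_n:=\frac1n\Big(\delta_y+\sum_{i=1}^{n-1}\delta_{Z_i}\Big)\,.
\end{equation}

\smallskip

\paragraph{\bf Step 1: Lipschitz continuity.}
If $\psi\colon K\to\R$ is $1$-Lipschitz, then $|(B_n\psi)'|\le2$ by~\eqref{e:bernstein}. Since $\nu=0$, equation~\eqref{e:limit} gives $\langle\Lambda_t-\Lambda_s,B_n\psi\rangle\le2\|a\|_\infty|t-s|$. Letting $n\to\infty$ and taking the supremum over~$\psi$, we get
\[
W_1(\Lambda_s,\Lambda_t)\le2\|a\|_\infty|t-s|\,.
\]

\smallskip

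\paragraph{\bf Step 2: Tests of class $C^1$.}
Let $\psi\in C^1([0,T]\times K)$. By~(F2), $\mu_n\to\lambda$ almost surely, so~\eqref{e:bernstein} gives
\[
(B_n\psi)'(t,\lambda,x,y)=\E\int_0^1D\psi\Big(t,\mu_n+\frac rn\,e_{xy}\Big)[e_{xy}]\,\di r\ \longrightarrow\ D\psi(t,\lambda)[e_{xy}]
\]
pointwise, with the uniform bound $2\|D\psi\|_\infty$. By~\eqref{e:drift} and $\nu=0$, it follows that $LB_n\psi\to\gamma D\psi[b]$ pointwise and boundedly. Writing~\eqref{e:limit} for $B_n\psi$ at $t=T$ and letting $n\to\infty$, we obtain~\eqref{e:weak} by dominated convergence. Theorems~\ref{t:2} and~\ref{t:3} are proved.\qed

\end{document}
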